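\documentclass[aps,prr,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ocr}{\Omega_{\mathrm{cr}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\begin{document}

\title{Saturating the Heisenberg limit at a dynamical phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dynamical phase transition lets unentangled spins reach the Heisenberg limit of field sensing, prefactor included, under a time-independent two-body Hamiltonian. For the Lipkin-Meshkov-Glick model, where numerical fits gave a quantum Fisher information (QFI) of order $N^{1.75}t^2$ and $N^{1.5}t^2$, we derive the asymptotic laws $\pi^2N^2t^2/\ln^2N$ and $8\pi^2N^2t^2/\ln^4N$. If one additional spin sets the sign of the transverse field, the QFI at the same transition becomes $[1-o(1)]N^2t^2$. This is the largest value allowed, and four times the best long-time value previously established. A second model saturates the limit from every pure product state, with power-law convergence. The sensitivity is attained by measuring one spin after an echo or, for suitable initial states, by measuring a parity with no time reversal.
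\end{abstract}

\maketitle

\section{Introduction}

A field acting for a time $t$ on $N$ spins can generate a quantum Fisher information (QFI) of at most $N^2t^2$ \cite{Boixo}. The usual route to this Heisenberg limit is to prepare a Greenberger-Horne-Zeilinger state and then switch the interactions off \cite{Pezze}. A simpler sensor would start from a product state and evolve under one fixed Hamiltonian, becoming entangled while it acquires the signal.

Guan and Lewis-Swan \cite{GLS} proposed to run such a sensor at a dynamical phase transition (DPT), where a time-averaged order parameter is non-analytic in a quench parameter. For the Lipkin-Meshkov-Glick (LMG) model with $N\le2000$ they fitted a QFI of order $N^{1.75}t^2$ for a longitudinal field and $N^{1.5}t^2$ for a transverse one. The idea has since been applied to spinor condensates \cite{Zhou}, and growth as $N^2$ has been reported numerically for initial states on separatrices \cite{Shao}. Heisenberg scaling also occurs away from criticality, for instance in central-spin models at tuned interrogation times \cite{Ding}. The strongest long-time result we know is that of Puig \emph{et al.} \cite{Puig}. They asked whether static two-body interactions can approach the limit from product states, and obtained $N^2t^2/4$ with a central-spin model. They also conjectured that $1/4$ is optimal, even for unrestricted static control, when the probe starts in the ground state of the signal.

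Here we close the remaining gap. We first determine the asymptotic QFI at the LMG transition, which exceeds both fitted power laws and misses Heisenberg scaling only by logarithms. We then show that one control spin raises it to the Heisenberg limit itself, and does so only at the DPT. Finally, we use a more strongly degenerate transition to saturate the limit from an arbitrary pure product state. This answers the question of Ref.~\cite{Puig} with the optimal constant, and shows that $1/4$ is not optimal for large spin ensembles.

\section{Order parameters and the QFI}

Let a pure state $\psi_0$ evolve under $H+\delta\lambda\,H_1$. Here $H$ is the Hamiltonian at the working point, including any known bias field, and $\delta\lambda$ is to be estimated. Write
\begin{equation}
\ol A=\frac1t\int_0^t e^{iHt'}Ae^{-iHt'}dt' ,
\end{equation}
and take all expectation values in $\psi_0$. The QFI, which bounds the precision through $(\Delta\lambda)^{-2}\le F_Q$ \cite{BC}, is \cite{Boixo,Pang}
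\begin{equation}\label{qfi}
F_Q=4t^2\Var\ol{H_1}.
\end{equation}
For a uniform field on $\cN$ spins $\|\ol{H_1}\|\le\cN/2$, so $F_Q\le\cN^2t^2$.

Only the fluctuations of $\ol{H_1}$ enter Eq.~\eqref{qfi}. Its mean is a time-averaged magnetization and produces a global phase. A control spin, labeled $0$, makes that phase observable, as in other central-spin sensors \cite{Goldstein,Puig}. Suppose that $\tau=\sigma_0^x$ commutes with $H$ and that $\av\tau=0$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{ftau}
F_Q\ge F_\tau\equiv4t^2\big[\re\av{\tau\ol{H_1}}\big]^2
=t^2\big[\av{\ol{H_1}}_+-\av{\ol{H_1}}_-\big]^2 ,
\end{equation}
where the subscripts denote the branches $\tau=\pm1$.

The limit is therefore reached if the two branches spend almost all of their time at opposite poles of the Bloch sphere. Free precession cannot do this. A spin that starts along $\mathbf m$ and precesses about $\mathbf n$ has long-time polarization $(\mathbf e\cdot\mathbf n)(\mathbf n\cdot\mathbf m)$ along $\mathbf e$. As $\mathbf n$ varies, this covers an interval of length $1$ instead of $2$, which gives the factor $1/4$. At a DPT, however, the classical trajectory ends at an unstable fixed point. We place that point at a pole and show that quantum fluctuations remove the state from it for only a vanishing fraction of the time.

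\section{Collective spin models}

Let $S_\alpha=\frac12\sum_{i=1}^N\sigma_i^\alpha$ and $\chi,\Omega>0$. The LMG model at zero longitudinal bias is
\begin{equation}\label{lmg}
H_{\mathrm{LMG}}=-\frac\chi NS_z^2-\Omega S_x .
\end{equation}
With all spins initially along $-z$, it has a DPT at $\Ocr=\chi/2$ between a self-trapped and an untrapped phase \cite{GLS}. The critical trajectory is a separatrix ending at the saddle $+x$. Such separatrices are a known route to cat-like states \cite{Micheli,Munoz}. We denote the QFI for $H_1=S_z$ and $H_1=S_x$ by $F_{Q,z}$ and $F_{Q,x}$.

In our first sensor the control spin supplies the transverse field:
\begin{equation}\label{HA}
H_A=-\frac\chi NS_z^2-\Omega\,\tau S_x,\qquad H_1=S_x+\tfrac12\sigma_0^x .
\end{equation}
All $\cN=N+1$ spins start along $-z$. A $\pi$ rotation about $z$ exchanges the branches and reverses $H_1$. Hence $\av{\ol{H_1}}=0$ and, exactly,
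\begin{equation}\label{exact}
F_Q=F_{Q,x}+F_\tau,\qquad F_\tau=t^2\big(2\av{\ol{S_x}}+1\big)^2 ,
\end{equation}
where $F_{Q,x}$ and $\av{\ol{S_x}}$ are evaluated with $H_{\mathrm{LMG}}$.

Our second sensor uses two-axis twisting \cite{KU}:
\begin{equation}\label{HB}
H_B=\frac\chi{2N}\{S_x,S_z\}-\Omega\,\tau S_x,\qquad H_1=S_z+\tfrac12\sigma_0^z .
\end{equation}
Classically the great circle $S_x=0$ is invariant. For $\tau=1$ the angle from $+z$ along it obeys $d\vartheta/dt=\frac\chi2(\mu-\cos\vartheta)$, where $\mu=2\Omega/\chi$. For $\mu<1$ the spin locks, and the long-time average of $\cos\vartheta$ is $\mu$. For $\mu>1$ it rotates, and the average is $\mu-\sqrt{\mu^2-1}$. This DPT also lies at $\Ocr=\chi/2$. There two saddles merge at the pole, which attracts the whole circle.

\section{Critical scaling of the QFI}

We begin with the unmodified LMG model. Let $\zeta$ be a standard normal variable with distribution function $\Phi$, and let $V(u)=\Var\ln|\zeta-u|$.

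\begin{theorem}\label{t1}
Fix $u=\sqrt N(1-\Ocr/\Omega)$. As $N\to\infty$, uniformly for $\ln^4N\le\chi t\le\exp(N^{1/6})$,
\begin{equation}\label{laws}
F_{Q,z}=\big[4\pi^2\Phi(u)\Phi(-u)+o(1)\big]\frac{N^2t^2}{\ln^2N},\qquad
F_{Q,x}=\big[64V(u)+o(1)\big]\frac{N^2t^2}{\ln^4N},
\end{equation}
and $2\av{\ol{S_x}}/N=1-[4+o(1)]/\ln N$. The upper limit on $t$ is needed only for $F_{Q,z}$.
\end{theorem}

At $\Omega=\Ocr$ the prefactors are $\pi^2$ and $8\pi^2$, since $V(0)=\pi^2/8$. The proof in Appendix~\ref{appB} makes the following picture precise. The initial state has a Gaussian spread of energies around the separatrix, and the corresponding orbits complete a loop in a time $2T/\chi$, with $T\simeq\ln(8\sqrt N/|\zeta-u|)$. The orbit average of $2S_z/N$ is $-\pi/T$ for trapped orbits and zero for the others, so its fluctuations are of order $1/\ln N$. The average of $2S_x/N$ is $1-2/T$ on both sides, so its fluctuations are of order $1/\ln^2N$.

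The logarithmic singularity of the classical order parameter was already noted in Ref.~\cite{GLS}. The same orbit averages were used in Ref.~\cite{Mumford} for a different QFI, that of a rotation applied after the evolution. Theorem~\ref{t1} shows that the asymptotic exponent at the DPT is $2$ for both fields. The leading terms of Eq.~\eqref{laws} have local exponents $2-2/\ln N$ and $2-4/\ln N$, about $1.71$ and $1.42$ at $N=10^3$. These are close to the fitted values, although the theorem does not control such sizes. Some upper limit on $t$ is unavoidable: at fixed $N$ the spectrum in the symmetric sector is simple and the eigenstates have definite parity, so $F_{Q,z}/t^2\to0$ as $t\to\infty$.

We next add the control spin. Below, $C$ is a numerical constant.

\begin{theorem}\label{t2}
For the sensor \eqref{HA}, suppose that $\epsilon=N^{-1/2}+|\Omega/\Ocr-1|\le1/2$. Then for every $t>0$,
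\begin{equation}\label{sat2}
1\ge\frac{F_Q}{\cN^2t^2}\ge\frac{F_\tau}{\cN^2t^2}\ge1-\frac C{\ln(1/\epsilon)}-\frac C{\chi t}.
\end{equation}
Conversely, if $F_Q/\cN^2t^2\to1$ along a sequence with $N\to\infty$, then $\Omega/\Ocr\to1$.
\end{theorem}

In this model the DPT is thus necessary and sufficient for saturation. The bound holds for all times, so it includes tunneling and revivals, and the transient lasts a time $1/\chi$ independent of $N$. The convergence in $N$ is slow. For fixed $u$ and $\chi t\ge\ln^4N$, Eq.~\eqref{exact} and Theorem~\ref{t1} give $F_Q/\cN^2t^2=1-[8+o(1)]/\ln N$.

The degenerate fixed point of $H_B$ holds the state for much longer, which turns this logarithm into a power. Because it attracts a whole great circle, it also removes the restriction on the initial state.

\begin{theorem}\label{t3}
Let $H_1=\frac12\sum_{i=0}^N\sigma_i^z$, and let $\psi_0$ be any pure product state of the $\cN$ spins. There is a time-independent two-body Hamiltonian, with pair couplings $O(\chi)$ and norm $O(\chi N)$, such that for every $t>0$
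\begin{equation}\label{sat3}
1\ge\frac{F_Q}{\cN^2t^2}\ge\frac{F_\tau}{\cN^2t^2}\ge1-\frac C{N^{1/7}}-\frac C{\chi t}.
\end{equation}
If all spins point in one direction, chosen to lie in the $yz$ plane, the Hamiltonian is $H_B$ at $\Omega=\Ocr$ and the exponent improves to $1/6$.
\end{theorem}

For a general product state one sorts the spins into about $N^{1/7}$ groups of similar polar angle and applies $H_B$ to each group, with one shared control spin. Theorems~\ref{t2} and \ref{t3} are proved in Appendix~\ref{appC}. Taking all spins along $-z$, which is the ground state of $H_1$, gives $\lim_{t\to\infty}F_Q/\cN^2t^2\ge1-CN^{-1/6}$. For large $N$ this exceeds the value $1/4$ conjectured in Ref.~\cite{Puig}.

\section{Readout and application to metrology}\label{readout}

Consider the echo of Ref.~\cite{GLS}, with evolution under $H+\delta\lambda H_1/2$ and then under $-H+\delta\lambda H_1/2$, each for a time $t$. To first order the final state is $(1-i\,\delta\lambda\,t\ol{H_1})\psi_0$. Let $M$ be an observable with $M\psi_0=\pm iW\psi_0$, where $W$ is Hermitian, $\av W=0$ and $\av{W^2}=1$. Then $M$ has unit variance and slope $it\av{[\ol{H_1},M]}$, so
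\begin{equation}\label{read}
(\Delta\lambda)_M^{-2}=4t^2\big[\re\av{W\ol{H_1}}\big]^2 .
\end{equation}
We use this formula in three ways.

\emph{Collective readout.} For the LMG model take $M=2S_y/\sqrt N$ and $W=2S_x/\sqrt N$. For a longitudinal signal, in the setting of Theorem~\ref{t1}, Appendix~\ref{appB} gives
\begin{equation}\label{sy}
(\Delta\lambda)_{S_y}^{-2}=\big[2\pi e^{-u^2}+o(1)\big]\frac{N^2t^2}{\ln^2N}.
\end{equation}
At the DPT the protocol of Ref.~\cite{GLS} therefore recovers a fraction $2/\pi$ of the QFI.

\emph{Single-spin readout.} Let $\mathbf m$ be the initial Bloch vector of the control spin, which is perpendicular to $x$. Then $M=i\tau\,\mathbf m\cdot\boldsymbol\sigma_0$ is a Pauli operator with $M\psi_0=i\tau\psi_0$, and Eq.~\eqref{read} equals $F_\tau$. Measuring this one spin attains the bounds of Theorems~\ref{t2} and \ref{t3}. The physical field $\delta\lambda/2$ acts for a time $2t$, so the limit is saturated even when the return leg is counted.

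\emph{Readout without time reversal.} The parity $\Pi=\prod_{i=0}^N\sigma_i^z$ commutes with $H_A$, anticommutes with $\tau$ and has $\psi_0$ as an eigenstate. For $H_B$ with all spins initially along $y$, the same is true of $\Pi=\prod_{i=0}^N\sigma_i^y$. In both cases $M=i\tau\Pi$ is a product of single-spin Pauli operators with $M\psi_0=\pm i\tau\psi_0$. Since $M$ commutes with $H$, measuring it directly at time $t$ gives the sensitivity $F_\tau$ with no echo. This adapts the familiar parity readout \cite{Bollinger,Frerot}. A product state, a static two-body Hamiltonian and a product measurement are thus enough to reach the Heisenberg limit.

The response is also controlled at finite $\delta\lambda$. Put $D=1-2\re\av{\tau\ol{H_1}}/\cN$, which Appendix~\ref{appC} bounds by the error terms in Eqs.~\eqref{sat2} and \eqref{sat3}. We have $(H_1-\cN\tau/2)^2\le\cN^2/2-\cN\{\tau,H_1\}/2$, and the right side commutes with $\tau$. Duhamel's formula then gives
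\begin{equation}
\big\|e^{-i(H+\delta\lambda H_1)t}\psi_0-e^{-i\delta\lambda\,\cN t\tau/2}e^{-iHt}\psi_0\big\|\le|\delta\lambda|\,\cN t\sqrt{D/2}.
\end{equation}
As $D\to0$, the parity signal converges to the full-contrast fringe $\pm\sin(\cN t\,\delta\lambda)$ over any fixed number of periods.

\section{Conclusion}

At the LMG transition the QFI misses Heisenberg scaling only by explicit logarithms. A control spin converts the critical time-averaged magnetization into a relative phase and raises the QFI to the Heisenberg limit itself. With a degenerate transition this works for every pure product state, so static two-body interactions are asymptotically as good for noiseless field sensing as arbitrary state preparation and control.

These results concern closed systems at large $N$. We have not optimized $C$ or determined the size at which the prefactor first exceeds $1/4$. As in Ref.~\cite{Puig}, the control spin couples to all the others. The effect of decoherence remains open, as does the question of whether a fully permutation-invariant two-body Hamiltonian can saturate the limit.

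\appendix

\section{Virial identity}\label{appA}

Throughout, $C$ and $c$ are positive constants independent of $N$ and $t$, and $O(\cdot)$ refers to the norm of an operator or vector. For a function on $[-1,1]$, $\|f\|_j$ is the largest supremum norm among its derivatives of order $0,\dots,j$.

Set $h=2/N$ and $(x,y,z)=h(S_x,S_y,S_z)$. These operators have norm one and satisfy $[x,y]=ihz$ and its cyclic permutations. The operator $R=x^2+y^2+z^2$ commutes with them and obeys $R\le1+h$, with equality in the symmetric sector. For $\tau=1$ our models take the form
\begin{equation}
H=-\frac\chi{2h}K,\qquad K=\tfrac12\{m(z),x\}+v(z),
\end{equation}
with $(m,v)=(\mu,z^2)$ for $H_{\mathrm{LMG}}$ and $(m,v)=(\mu-z,0)$ for $H_B$. In the time $s=\chi t/2$ we have $\dot A=-(i/h)[K,A]$. Define
\begin{equation}
Q(z,E)=m^2(1-z^2)-(E-v)^2,\qquad \cD_Ef=Qf'+\tfrac12(\partial_zQ)f .
\end{equation}
Classically $\dot z^2=Q$, and $\cD_Ef$ is the time derivative of $f(z)\dot z$. The operators $Q(z,K)$ and $\cD_Kf$ are defined by placing all powers of $K$ on the right. The next lemma is a hypervirial relation \cite{Hirschfelder} with an error bound.

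\begin{lemma}\label{l1}
Let $\mu\le2$, let $f\in C^2[-1,1]$ be real, and put $\phi=mf$ and $G=-\phi(z)y$. Then
\begin{equation}\label{virial}
\dot G=\cD_Kf+m\phi'(R-1)+O\big(h\|\phi\|_2+h\|f\|_1\big).
\end{equation}
For the LMG model in the symmetric sector,
\begin{equation}\label{virialLMG}
\dot G=\cD_Kf+O(h\|f\|_2),\qquad G^\dagger G=f^2Q(z,K)+O(h\|f\|_0\|f\|_1).
\end{equation}
\end{lemma}

\begin{proof}
The operators $x_\pm=x\pm iy$ satisfy $[x_\pm,\phi(z)]=[\phi(z\mp h)-\phi(z)]x_\pm$. Hence $[x,\phi]$ and $[y,\phi]$ are $O(h\|\phi\|_1)$, and by Taylor's theorem
\[
[x,\phi]=-ih\phi'y+O(h^2\|\phi\|_2),\qquad [y,\phi]=ih\phi'x+O(h^2\|\phi\|_2).
\]
It follows that $\dot\phi=-m\phi'y+O(h\|\phi\|_2)$ and $\dot y=mz-v'x-m'x^2+O(h)$. Insert these in $\dot G=-\dot\phi y-\phi\dot y$ and use $y^2=R-z^2-x^2$. This gives
\[
\dot G=m\phi'(R-z^2)-m^2zf+fv'mx-f'm^2x^2+O(h\|\phi\|_2).
\]
Substituting $mx=K-v+O(h)$ and $m^2x^2=K^2-2vK+v^2+O(h)$ yields Eq.~\eqref{virial}. In the symmetric LMG sector $R-1=h$ and $\mu^2y^2=Q(z,K)+O(h)$. Together with $yf^2y=f^2y^2+[y,f^2]y$, this gives Eq.~\eqref{virialLMG}.
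\end{proof}

The time average of $\dot G$ is $[G(s)-G(0)]/s$, and averaging does not increase the error terms. This is why our bounds do not deteriorate at long times.

\section{Scaling with system size in the LMG model}\label{appB}

In this appendix $K=z^2+\mu x$ acts in the symmetric sector, $z\psi_0=-\psi_0$, $L=\ln N$, and $N$ is large. Constants may depend on $u$. Define $\xi=\sqrt N(K-1)/\mu$, so that
\[
\sqrt N(K-\mu)/\mu=\xi-u,\qquad \xi\psi_0=\sqrt N\,x\psi_0 .
\]
We also use $\xi$ for the rescaled value of an energy $E$. Call $E$ \emph{regular} if $|\xi|\le L$ and $|\xi-u|\ge L^{-10}$.

\subsection{Energy distribution}

\begin{lemma}\label{l2}
The distribution function of $\xi$ in $\psi_0$ differs from $\Phi$ by at most $CN^{-1/8}$.
\end{lemma}

\begin{proof}
The operator $e^{ik\sqrt Nx}$ flips each spin of $\psi_0$ independently with probability $\sin^2(k/\sqrt N)$. The number of flips has second moment at most $k^2+k^4$, and $1-z^2$ is at most $4/N$ times this number. Since $\xi-\sqrt Nx=\sqrt N(z^2-1)/\mu$, Duhamel's formula gives
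\[
\big|\av{e^{ik\xi}}-\cos^N(k/\sqrt N)\big|\le C|k|(1+k^2)N^{-1/2}.
\]
Also $\cos^N(k/\sqrt N)=e^{-k^2/2}+O(k^4/N)$ for $|k|\le k_0=N^{1/8}$. Esseen's smoothing inequality \cite{Feller} bounds the difference of the distribution functions by
\[
\frac1\pi\int_{-k_0}^{k_0}\big|\av{e^{ik\xi}}-e^{-k^2/2}\big|\frac{dk}{|k|}+\frac C{k_0}=O(N^{-1/8}).\qedhere
\]
\end{proof}

In particular, the component of $\psi_0$ at non-regular energies has norm $O(L^{-5})$.

\subsection{Classical orbits}

For regular $E$ write $Q=(a-z^2)(z^2-b)$, where $a+b=2E-\mu^2$ and $ab=E^2-\mu^2$. Then
\[
a=1+O(L/\sqrt N),\qquad b=2(E-\mu)[1+O(L/\sqrt N)].
\]
The orbit is trapped when $b>0$, that is, when $\xi>u$. With $\beta=|b|$ we have $\beta\ge cL^{-10}N^{-1/2}$, $|Q|\le C(z^2+\beta)$ and $|\partial_zQ|\le C|z|$.

\begin{lemma}\label{l3}
For regular $E$ and $A\in\{z^2,z\}$ there is an $f\in C^2[-1,1]$ with
\begin{equation}\label{fb}
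|f^{(j)}(z)|\le CL(z^2+\beta)^{-(j+1)/2},\qquad j=0,1,2,
\end{equation}
such that $\cD_Ef=A-A_E$ wherever $z^2\ge b/2$. For $A=z^2$, $A_E$ is a constant equal to $2/T+O(N^{-1/3})$. For $A=z$, $A_E=(\pi/T)\sgn z$ if $b>0$ and $A_E=0$ if $b<0$. Here
\begin{equation}\label{period}
T=\ln(8\sqrt N)-\ln|\xi-u|+O(N^{-1/3}).
\end{equation}
\end{lemma}

\begin{proof}
Put $r=z^2-\max(b,0)$, $\ell=a-\max(b,0)$ and $p=r(\ell-r)$, so that $z^2Q=(r+\beta)p$. For $f=z\kappa(r)/\sqrt{r+\beta}$, differentiation gives
\begin{equation}\label{ode}
\cD_Ef=\sqrt{r+\beta}\,(2p\kappa'+p'\kappa).
\end{equation}
Let $g=z^2$, or let $g=|z|=\sqrt{r+\beta}$ if $b>0$. Define
\[
T=\int_0^\ell\frac{dr}{\sqrt{(r+\beta)p}},\qquad
g_E=\frac1T\int_0^\ell\frac{g\,dr}{\sqrt{(r+\beta)p}},\qquad
\rho=\frac{g-g_E}{\sqrt{r+\beta}} .
\]
The equation $2p\kappa'+p'\kappa=\rho$ is solved by
\[
\kappa=\frac1{2\sqrt{\ell-r}}\int_0^1\frac{\rho(\nu r)\,d\nu}{\sqrt{\nu(\ell-\nu r)}}\quad(-\beta<r<\ell),\qquad
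\kappa=-\frac1{2\sqrt r}\int_0^1\frac{\rho(r_\nu)\,d\nu}{\sqrt{\nu r_\nu}}\quad(r>0),
\]
where $r_\nu=\ell+\nu(r-\ell)$. On $(0,\ell)$ these equal $(2\sqrt p)^{-1}\int\rho\,p^{-1/2}$, integrated from $0$ and from $\ell$ respectively. They agree because $\int_0^\ell\rho\,p^{-1/2}dr=0$, and so they define a single analytic solution for $r>-\beta$.

We bound it on $-3\beta/4\le r\le1$, where $|\rho^{(j)}|\le C(r+\beta)^{-j-1/2}$. For $r\ge\ell/2$ the second formula gives $\kappa^{(j)}=O(1)$. For $r\le\ell/2$ we differentiate the first and use $\nu r+\beta\ge\max\{\nu(r+\beta),\beta/4\}$. Splitting the integral at $\nu=\beta$,
\[
|\kappa^{(j)}|\le\frac C{(r+\beta)^j}\int_0^1\frac{d\nu}{\sqrt{\nu(\nu r+\beta)}}
\le\frac C{(r+\beta)^j}\Big[4+\frac{\ln(1/\beta)}{\sqrt{r+\beta}}\Big]\le\frac{CL}{(r+\beta)^{j+1/2}} .
\]
On $z^2\ge b/4$ the quantities $r+\beta$ and $z^2+\beta$ are comparable, so Eq.~\eqref{fb} holds there. If $b>0$, multiply $f$ by a fixed smooth function of $z^2/b$ that vanishes below $1/4$ and equals one above $1/2$. This gives Eq.~\eqref{fb} everywhere. The choice $g=z^2$ settles $A=z^2$. The choice $g=|z|$, with $f$ multiplied by $\sgn z$, settles $A=z$ for $b>0$, since then $g_E=T^{-1}\int_0^\ell p^{-1/2}dr=\pi/T$.

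For $A=z$ and $b<0$ take
\[
f=-\frac1{(a+\beta)q}\,\frac{\arccos q}{\sqrt{1-q^2}},\qquad q=\sqrt{\frac{z^2+\beta}{a+\beta}} .
\]
The second factor is analytic for $q>-1$, which gives Eq.~\eqref{fb}. Since $\sqrt Qf=-\arccos q$, we have $\cD_Ef=\sqrt Q(\sqrt Qf)'=z$.

Finally, substitute $r=\ell\cos^2\theta$. This gives $T=2\mathbf K/\sqrt{\ell+\beta}$ and, for $g=z^2$, $Tg_E=2\sqrt{\ell+\beta}\,\mathbf E+O(\beta T)$. Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with complementary modulus $k'=\sqrt{\beta/(\ell+\beta)}$. The standard expansions $\mathbf K=\ln(4/k')+O(k'^2|\ln k'|)$ and $\mathbf E=1+O(k'^2|\ln k'|)$ complete the proof.
\end{proof}

\subsection{Tunneling}

\begin{lemma}\label{l4}
Let $\psi$ be a normalized eigenvector of $K$ with regular energy $E=\mu+\gamma>\mu$. Its components in the $z$ basis satisfy $|\psi(z)|\le e^{-N^{1/5}}$ for $z^2\le1.2\gamma$.
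\end{lemma}

\begin{proof}
The matrix elements of $x$ between $z$ and $z\pm h$ are $\frac12\sqrt{1+h-z(z\pm h)}$. By concavity their sum is at most $1+(h-z^2)/2$. The eigenvalue equation therefore gives
\[
(E-z^2)|\psi(z)|\le\mu\big[1+(h-z^2)/2\big]\max_\pm|\psi(z\pm h)| .
\]
Since $\mu\to1$ and $h/\gamma\to0$, this implies $|\psi(z)|\le(1+\gamma/6)^{-1}\max_\pm|\psi(z\pm h)|$ for $z^2\le1.5\gamma$. Starting from $z^2\le1.2\gamma$ we can iterate $c\sqrt\gamma/h$ times. The result is at most $\exp(-cN\gamma^{3/2})\le\exp(-cN^{1/4}L^{-15})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Divide the regular energies into $O(L^{16})$ windows with lengths between $\Delta/2$ and $2\Delta$, where $\Delta=L^{-15}N^{-1/2}$. There are only $N+1$ eigenvalues, so by moving each endpoint by at most $1/N$ we can keep it at distance at least $N^{-3}$ from the spectrum. Endpoints on the boundary of the regular set are moved inward. Let $E_j$ be the centers and $P_j$ the spectral projectors.

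\emph{One window.} Apply Eq.~\eqref{virialLMG} with the $f$ of Lemma~\ref{l3} at energy $E_j$. Acting on $P_j$, there are three errors. Replacing $K$ by $E_j$ costs $O(\Delta\|f\|_1)=O(L^{-4})$. The ordering error is $O(h\|f\|_2)=O(L^{16}N^{-1/4})$. The region $z^2<b/2$, where $|\cD_{E_j}f|\le CL$, contributes $O(LNe^{-N^{1/5}})$ by Lemma~\ref{l4}. Thus
\[
\dot GP_j=(A-A_{E_j})P_j+O(L^{-4}).
\]
The second part of Eq.~\eqref{virialLMG} gives $\|GP_j\|^2\le CL^2(1+\Delta/\beta+h\beta^{-3/2})\le CL^2$. Because $P_j$ commutes with the evolution, averaging over a time $s\ge L^4/2$ yields
\begin{equation}\label{win}
\big\|(\ol A-\ol{A_{E_j}})P_j\big\|\le C(L^{-4}+L/s)\le CL^{-3}.
\end{equation}

The operator $A_{E_j}$ is a number except when $A=z$ and the window is trapped. In that case let $B=\sgn z$. The commutator $[K,B]$ is bounded and acts only on sites with $|z|\le h$. By Lemma~\ref{l4} it maps each eigenvector in the window to a vector of norm $O(e^{-N^{1/5}})$. Hence $\|(\ol B-B)P_j\|\le CsN^2e^{-N^{1/5}}$. Dividing the matrix elements of $[K,B]$ by energy differences of at least $N^{-3}$ also gives $\|[B,P_j]\|\le CN^4e^{-N^{1/5}}$. Since $B\psi_0=-\psi_0$, we obtain
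\[
\ol BP_j\psi_0=-P_j\psi_0+O(N^{-1})\qquad\text{for } s\le\exp(N^{1/6}).
\]
Let $\alpha_j$ be $A_{E_j}$ with $\sgn z$ replaced by $-1$. In every case, the vector $w_j=(\ol A-\alpha_j)P_j\psi_0$ has norm at most $CL^{-3}\|P_j\psi_0\|+CN^{-1}$.

\emph{Summing the windows.} Let $\tilde P_j$ project onto $|K-E_j|\le2\Delta$, and put $X=(1-\tilde P_j)\ol AP_j$. Then
\[
2\Delta\|X\|\le\|(K-E_j)X\|\le\Delta\|X\|+\|[K,\ol A]\|,
\]
and $\|[K,\ol A]\|\le Ch$. So $\|X\|\le Ch/\Delta$, and $\sum_j\|(1-\tilde P_j)w_j\|=O(L^{31}N^{-1/2})$. Each energy lies in a bounded number of the enlarged windows, so $\|\sum_j\tilde P_jw_j\|^2\le C\sum_j\|w_j\|^2\le CL^{-6}$. Adding the non-regular component gives
\[
\ol A\psi_0=\sum_j\alpha_jP_j\psi_0+O(L^{-3}).
\]

\emph{Variances.} Put $T_0=\ln(8\sqrt N)$. Let $Y=\ln|\xi-u|$ at regular energies and $Y=0$ elsewhere. Then $|Y|\le10\ln L$, and $Y$ varies by $O(L^{-5})$ within a window. Expanding $1/T$ with Eq.~\eqref{period} and using $\mu\ol x=K-\ol{z^2}$, we find
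\begin{align}
\ol z\,\psi_0&=-\frac\pi{T_0}\mathbf 1_{\xi>u}\,\psi_0+O(L^{-2}\ln L),\label{zbar}\\
\ol x\,\psi_0&=\Big[1-\frac2{T_0}-\frac{2Y}{T_0^2}\Big]\psi_0+O(L^{-3}\ln^2L).
\end{align}
The standard deviation of an observable $A$ is the norm of the part of $A\psi_0$ orthogonal to $\psi_0$, so the same errors apply to the standard deviations. The functions $Y$ and $Y^2$ have total variation $O(\ln^2L)$. Lemma~\ref{l2} therefore gives $\Var Y\to V(u)$ and $\Var\mathbf 1_{\xi>u}\to\Phi(u)\Phi(-u)$. Since $F_{Q,z}=N^2t^2\Var\ol z$, $F_{Q,x}=N^2t^2\Var\ol x$ and $T_0/L\to1/2$, the theorem follows. \qed

For Eq.~\eqref{sy}, note that $W\psi_0=\xi\psi_0$. Lemma~\ref{l2} and $\av{\xi^2}=1$ give $\av{\xi\mathbf 1_{\xi>u}}\to e^{-u^2/2}/\sqrt{2\pi}$. Inserting Eq.~\eqref{zbar} in Eq.~\eqref{read} gives the result.

\section{Bounds on the QFI with a control spin}\label{appC}

\subsection{Proof of Theorem~\ref{t2}}

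By Eq.~\eqref{exact} it suffices to study $K=z^2+\mu x$ with $z\psi_0=-\psi_0$. At all times $\av K=1$ and $\|(K-1)\psi(s)\|=\mu/\sqrt N$. Acting on $\psi(s)$, the operator $Q(z,K)$ and its $z$ derivative therefore agree with $Q_0=z^2(1-z^2)$ and $Q_0'$ up to $O(\epsilon)$.

Take $f=z^{-1}\ln(1+z^2/\epsilon)$, for which $\|f\|_j\le C\epsilon^{-(j+1)/2}$. Then
\[
Q_0f'+\tfrac12Q_0'f=\frac{2z^2(1-z^2)}{z^2+\epsilon}-z^2\ln\Big(1+\frac{z^2}\epsilon\Big)\le3-z^2\ln\frac1\epsilon ,
\]
where we used $z^2\ln z^2\ge-1$. Both $\epsilon\|f\|_1$ and $h\|f\|_2$ are bounded, and $f^2Q_0\le\ln^2(1+1/\epsilon)$. Equation~\eqref{virialLMG} gives, at every time,
\[
\re\av{\dot G(s)}\le C-\av{z^2(s)}\ln(1/\epsilon),\qquad |\av{G(s)}|\le C\ln(1/\epsilon).
\]
Averaging the first inequality and using the second,
\begin{equation}
\av{\ol{z^2}}\le\frac C{\ln(1/\epsilon)}+\frac Cs .
\end{equation}
Since $\mu\av{\ol x}=1-\av{\ol{z^2}}$ and $|\mu-1|\le\epsilon$, the same bound holds for $D=N(1-\av{\ol x})/\cN$. Now $F_\tau=\cN^2t^2(1-D)^2\ge\cN^2t^2(1-2D)$, which is Eq.~\eqref{sat2}.

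For the converse, Eq.~\eqref{qfi} implies $F_Q\le t^2(N\av{\ol{x^2}}^{1/2}+1)^2$. Saturation thus forces $\av{\ol{x^2}}\to1$, and $R=1+h$ then forces $\av{\ol{z^4}}\le\av{\ol{z^2}}\to0$. The triangle inequality applied to $\mu x=K-z^2$ gives
\[
\mu\av{\ol{x^2}}^{1/2}=\av{K^2}^{1/2}+o(1)=(1+\mu^2/N)^{1/2}+o(1).
\]
Hence $\mu\to1$. \qed

\subsection{Proof of Theorem~\ref{t3}}

We first treat one group of spins in one branch. The state need not be permutation symmetric.

\begin{lemma}\label{l5}
Let $N\ge1$ spins start in a product state with all Bloch vectors in the $yz$ plane, and let $d=1-\av y^2-\av z^2$. Under $K=\frac12\{1-z,x\}$,
\[
1-\av{\ol z}\le C\big(N^{-1/6}+\sqrt d+1/s\big).
\]
\end{lemma}

\begin{proof}
Put $n=1-z\in[0,2]$ and $\eta=\max(N^{-1/3},d)\le1$. Apply Lemma~\ref{l1} with $m=n$, $v=0$ and $f=(n+\eta)^{-3/2}$. Here $Q=n^3(2-n)-E^2$ and $\partial_z=-\partial_n$, so
\begin{equation}\label{cubic}
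\cD_Kf=(n+\eta)^{-5/2}\Big[\tfrac12n^4-\eta n^2(3-2n)-\tfrac32K^2\Big].
\end{equation}
We show that every contribution to $\av{\dot G(s)}$ other than the first term here is $O(\sqrt\eta)$.

(i) The second term of Eq.~\eqref{cubic} has norm at most $3\sqrt\eta$.

(ii) We have $K^2=n^2x^2+O(h)$. Initially $x$ is the mean of $N$ independent unbiased signs, so $\av{x^4}\le3/N^2$. Thus $\|K^2\psi(s)\|=\|K^2\psi_0\|\le Ch$. The third term contributes $O(h\eta^{-5/2})$, and $h\le2\eta^3$.

(iii) The function $\phi=nf$ obeys $|\phi^{(j)}|\le C(n+\eta)^{-j-1/2}$, and $\|f\|_1\le C\eta^{-5/2}$. The ordering error in Eq.~\eqref{virial} is again $O(h\eta^{-5/2})$.

(iv) The operator $R$ is conserved and commutes with $z$. From $R\le1+h$ and $\av R\ge1-d$ we get $\av{|R-1|}\le d+2h\le5\eta$, while $|n\phi'|\le C\eta^{-1/2}$.

Next, $y^2\le R-z^2\le2n+h$, so $GG^\dagger=\phi y^2\phi\le\phi^2(2n+h)\le4$. Averaging Eq.~\eqref{virial} therefore gives
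\[
\av{\ol{n^4(n+\eta)^{-5/2}}}\le C(\sqrt\eta+1/s).
\]
Treating $n\ge\eta$ and $n<\eta$ separately shows that $n^2\le8n^4(n+\eta)^{-5/2}+\eta^2$, so $\av{\ol{n^2}}$ obeys the same bound. Finally, the equation of motion $\dot y=n-n^2+x^2+O(h)$ gives $\av{\ol n}\le\av{\ol{n^2}}+2/s+Ch$.
\end{proof}

Now let $\psi_0$ be an arbitrary pure product state. Single-spin rotations about $z$ leave $H_1$ unchanged and map two-body terms to two-body terms. We may therefore choose local axes in which the Bloch vectors are $(0,\sin\vartheta_i,\cos\vartheta_i)$, with $0\le\vartheta_i\le\pi$. In particular $\av\tau=0$.

Divide $[0,\pi]$ into $k$ equal intervals and group the spins $1,\dots,N$ accordingly, omitting empty groups. If group $j$ has $N_j$ spins and collective spin $\mathbf S^{(j)}$, take
\begin{equation}
H=\sum_j\Big[\frac\chi{2N_j}\{S_x^{(j)},S_z^{(j)}\}-\frac\chi2\,\tau S_x^{(j)}\Big].
\end{equation}
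This is a sum of products of two Pauli operators with coefficients at most $\chi/4$ in magnitude, and $\|H\|\le\chi N/2$.

For fixed $\tau$ the groups evolve independently, and each has $d\le\sin^2(\pi/2k)$. Lemma~\ref{l5} applies directly for $\tau=1$. A $\pi$ rotation about $y$ maps the branch $\tau=-1$ to the branch $\tau=1$, reverses $S_z$ and preserves the hypotheses of the lemma. Since $\frac12\{\tau,H_1\}=\tau S_z$, we obtain
\[
D=1-\frac{2\av{\tau\ol{S_z}}}\cN
\le\frac1\cN+\frac C\cN\sum_jN_j\Big(N_j^{-1/6}+\frac1k+\frac1s\Big)
\le C\Big[\Big(\frac kN\Big)^{1/6}+\frac1k+\frac1s\Big].
\]
The last step uses H\"older's inequality, $\sum_jN_j^{5/6}\le k^{1/6}N^{5/6}$. Choosing $k=\lceil N^{1/7}\rceil$ and using $F_\tau\ge\cN^2t^2(1-2D)$ gives Eq.~\eqref{sat3}. If all spins are parallel, a single group has $d=0$, and the exponent is $1/6$. \qed

\begin{thebibliography}{99}
\bibitem{Boixo} S. Boixo, S. T. Flammia, C. M. Caves, and J. M. Geremia, Phys. Rev. Lett. \textbf{98}, 090401 (2007).
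\bibitem{Pezze} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. \textbf{90}, 035005 (2018).
\bibitem{GLS} Q. Guan and R. J. Lewis-Swan, Identifying and harnessing dynamical phase transitions for quantum-enhanced sensing, arXiv:2103.13418.
\bibitem{Zhou} L. Zhou, J. Kong, Z. Lan, and W. Zhang, Dynamical quantum phase transitions in a spinor Bose-Einstein condensate and criticality enhanced quantum sensing, arXiv:2209.11415.
\bibitem{Shao} L. Shao, H.-J. Xing, and L. Fu, Enhanced quantum metrology via saddle-point scrambling in phase space, arXiv:2610.17047.
\bibitem{Ding} W. Ding, Universal theoretical framework for quantum many-body metrology: Entanglement, non-linearity, criticality and dynamics, arXiv:2612.01163, and references therein.
\bibitem{Puig} R. Puig, P. Sekatski, P. A. Erdman, P. Abiuso, J. Calsamiglia, and M. Perarnau-Llobet, From dynamical to steady-state many-body metrology: Precision limits and their attainability with two-body interactions, arXiv:2412.02754.
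\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Pang} S. Pang and T. A. Brun, Phys. Rev. A \textbf{90}, 022117 (2014).
\bibitem{Goldstein} G. Goldstein \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 140502 (2011).
\bibitem{Micheli} A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A \textbf{67}, 013607 (2003).
\bibitem{Munoz} M. H. Mu\~noz-Arias, I. H. Deutsch, and P. M. Poggi, PRX Quantum \textbf{4}, 020314 (2023).
\bibitem{KU} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{Mumford} J. Mumford and R. J. Lewis-Swan, Universal long-time behavior of the quantum Fisher information in dynamical quantum phase transitions, arXiv:2507.05579.
\bibitem{Bollinger} J. J. Bollinger, W. M. Itano, D. J. Wineland, and D. J. Heinzen, Phys. Rev. A \textbf{54}, R4649 (1996).
\bibitem{Frerot} I. Fr\'erot and T. Roscilde, Phys. Rev. Lett. \textbf{133}, 260402 (2024).
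\bibitem{Hirschfelder} J. O. Hirschfelder, J. Chem. Phys. \textbf{33}, 1462 (1960).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~XVI.3.
\end{thebibliography}

\end{document}
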